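# Regular characters of symplectic and orthogonal groups: an elementary proof of the degree and counting formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf G$ be a symplectic or special orthogonal group over a complete discrete valuation ring $\mathfrak o$ with finite residue field of odd characteristic. Shechter determined the number and the degrees of the regular characters of $\mathbf G(\mathfrak o)$ with a given level and residual orbit. We give a short, self-contained proof of his theorem, which treats all of these groups and all levels at once. Centralizers are handled by linear algebra, and the problem of extending characters is settled by computing one trace.

## 1. Introduction

Throughout, $\mathfrak o$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$ of odd cardinality $q$. We fix a non-degenerate symmetric or alternating form on $\mathfrak o^N$. Its group scheme of isometries of determinant $1$ is denoted by $\mathbf G$, and the Lie algebra scheme by $\mathbf g$. The group $\mathbf G$ has absolute rank $n=\lfloor N/2\rfloor$, and we put
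$$d=\dim\mathbf G,\qquad \alpha=\frac{d-n}{2}.$$
Our subject is the continuous irreducible complex characters of $G=\mathbf G(\mathfrak o)$.

### 1.1. Definitions

Write $G^j$ for the kernel of reduction modulo $\pi^j$. An irreducible character has **level** $\ell$ if $\ell$ is the least integer such that it factors through $G/G^{\ell+1}$.

Fix an additive character $\psi$ of $K$ which is trivial on $\mathfrak o$ but not on $\pi^{-1}\mathfrak o$. For $\ell\ge1$, the characters of the abelian group $G^\ell/G^{\ell+1}$ are the maps
$$1+\pi^\ell y\longmapsto\psi\big(\pi^{-1}\operatorname{Tr}(xy)\big),\qquad x\in\mathbf g(k).$$
The elements $x$ which occur in an irreducible character of level $\ell$ form a non-zero $\mathbf G(k)$-orbit, called its **residual orbit**.

An element of $\mathbf g(k)$ is **regular** if its centralizer in $\mathbf G(\bar k)$ has the least dimension attained on $\mathbf g(\bar k)$. A character is **regular** if the elements of its residual orbit are. The zero orbit is regular only for the abelian groups $\mathrm{SO}_1$ and $\mathrm{SO}_2$. It is never a residual orbit, so we disregard it.

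### 1.2. Regular elements and regular characters

Regular characters of $\mathrm{GL}_N(\mathfrak o)$ were first studied by Shintani [11] and Hill [3]. They were constructed by Krakovski, Onn and Singla [7] for odd $q$, and by Stasinski and Stevens [12] for all $q$. For the groups considered here, Shechter proved the following.

**Theorem 1** ([10, Theorem 1]). *Let $\Omega\subseteq\mathbf g(k)$ be a non-zero orbit of regular elements, and let $\ell\ge1$.*

1. *Exactly $\dfrac{|\mathbf G(k)|}{|\Omega|}\,q^{(\ell-1)n}$ irreducible characters of $G$ have level $\ell$ and residual orbit $\Omega$.*
2. *Each of them has degree $|\Omega|\,q^{(\ell-1)\alpha}$.*

There are two difficulties. The first is to show that centralizers of regular elements are abelian and lift from $\mathfrak o/\pi^j$ to $\mathfrak o$. In [10] this is done with the Greenberg functor, Lang's theorem and the structure theory of nilpotent centralizers. One can also appeal to the general theory of regular centralizer schemes; see [1, §4.2] and [2]. We use an elementary observation instead (Lemma 3.1.3). Every element of a regular centralizer becomes a Cayley transform after multiplication by a polynomial in the element being centralized. Both properties follow, and the even orthogonal groups need no separate treatment.

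The second difficulty is to extend a character of a congruence subgroup to its inertia group. Here [10] relies on [7, §3.5], which develops a method of Jaikin-Zapirain [6]. That argument separates even and odd levels, and uses Heisenberg lifts, reduction to Sylow subgroups and invariant maximal isotropic subspaces. Takase [13] uses Weil representations and the vanishing of a Schur multiplier, which he deduces from the case of $\mathrm{GL}_N$ when $\Omega$ consists of cyclic matrices. We start from an irreducible representation and show directly, by averaging, that the congruence subgroup already acts irreducibly on the relevant eigenspace (Lemma 3.2.2). This gives the degrees, and the number of characters then follows from the sum of their squares.

Several ingredients are borrowed. The Clifford reduction is common to the constructions above, and the normalization in Step 2 of §3.2.2 is that of [7, §3.5]. Lemma 3.1.2 is a standard specialization argument. Sums like the one in Lemma 3.2.2 appear in the constructions of the Weil representation by Ward [14] and Ladisch [8]. The trace computed there is the fixed-point count behind Howe's character formula [4, Proposition 2]; see also Prasad [9]. We use these ideas, but none of the results of these papers.

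### 1.3. Regular representation zeta functions

Summing Theorem 1 over all levels recovers the formula of [10, §1.3].

**Corollary 1.3.1.** *If $\alpha>0$ and $\operatorname{Re}s>n/\alpha$, then*
$$\sum_{\chi\ \mathrm{regular}}\chi(1)^{-s}=\frac{|\mathbf G(k)|}{1-q^{\,n-\alpha s}}\sum_{\Omega\ \mathrm{regular}}|\Omega|^{-s-1}.$$

Listing the regular orbits in $\mathbf g(k)$ is a separate problem over the finite field. It is the subject of [10, §4], plays no part in Theorem 1, and is not revisited here.

### 1.4. Organization

Section 2 fixes notation and recalls the Cayley map and Clifford's correspondence. Centralizers are treated in §3.1, and Theorem 1 is proved in §3.2.

## 2. Notation and preliminaries

### 2.1. The symplectic and orthogonal groups

Let $a\mapsto a^*$ be the adjoint with respect to the form. For a commutative $\mathfrak o$-algebra $R$,
$$\mathbf G(R)=\{g\in \mathrm M_N(R): g^*g=1,\ \det g=1\},\qquad \mathbf g(R)=\{y\in \mathrm M_N(R): y^*=-y\}.$$
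Put $\mathfrak g=\mathbf g(\mathfrak o)$, $\mathfrak g_r=\mathbf g(\mathfrak o/\pi^r)$, $G_r=\mathbf G(\mathfrak o/\pi^r)$ and $G_r^j=\ker(G_r\to G_j)$. A subscript $r$ on an element or submodule denotes its reduction modulo $\pi^r$.

Since $2$ is a unit, $\mathrm M_N(\mathfrak o)$ is the direct sum of $\mathfrak g$ and the self-adjoint matrices, and the two summands are orthogonal for $\operatorname{Tr}(ab)$. Hence $\mathfrak g$ is free of rank $d$, we have $\mathfrak g_r=\mathfrak g/\pi^r\mathfrak g$, and the trace form on $\mathfrak g$ is perfect.

Suppose that $a\in\mathrm M_N(\mathfrak o)$ reduces to an element of $G_r$. Then $a^*a\equiv1 \pmod{\pi^r}$, so we may define
$$\tilde a=a\,(a^*a)^{-1/2} \tag{2.1}$$
by the binomial series, whose coefficients lie in $\mathbb Z[1/2]$. We have $\tilde a^*\tilde a=1$ and $\tilde a\equiv a\pmod{\pi^r}$. The determinant of $\tilde a$ is $\pm1$ and is congruent to $1$, so $\tilde a\in G$. In particular, $G\to G_r$ is surjective.

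### 2.2. The Cayley map

Over any commutative ring in which $2$ is a unit, the maps
$$\operatorname{cay}(y)=(2+y)(2-y)^{-1},\qquad g\longmapsto 2(g-1)(g+1)^{-1}$$
are mutually inverse bijections between
$$\{y: y^*=-y,\ 2-y\text{ invertible}\}\quad\text{and}\quad\{g: g^*g=1,\ 1+g\text{ invertible}\}.$$
As $2+y=(2-y)^*$, every Cayley transform has determinant $1$. The bijection is compatible with reduction and conjugation, and $y$ and $\operatorname{cay}(y)$ commute with the same matrices. We record two consequences.

* For $1\le j\le r$, it maps $\pi^j\mathfrak g_r$ bijectively onto $G^j_r$. Thus $|G_r|=|G_1|\,q^{d(r-1)}$.
* For $x\in\mathbf g(\bar k)$, it identifies a Zariski neighbourhood of $0$ in $C_{\mathbf g(\bar k)}(x)$ with one of $1$ in $C_{\mathbf G(\bar k)}(x)$. These two centralizers therefore have the same dimension.

### 2.3. Characters

Fix $r$. For $x$ in $\mathfrak g$ or $\mathfrak g_r$, define a character of the additive group $\mathfrak g_r$ by
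$$\varphi_x(y)=\psi\big(\pi^{-r}\operatorname{Tr}(xy)\big).$$
Since the trace form is perfect, $x\mapsto\varphi_x$ identifies $\mathfrak g_r$ with its dual, equivariantly for $G_r$. The annihilator of $\pi^j\mathfrak g_r$ is $\pi^{r-j}\mathfrak g_r$.

We use **Clifford's correspondence** [5, Theorem 6.11]. Let $A$ be a normal subgroup of a finite group $\Gamma$, and let $\sigma\in\operatorname{Irr}(A)$ have stabilizer $H$. Then induction is a bijection from the irreducible representations of $H$ above $\sigma$ to those of $\Gamma$ above $\sigma$. Its inverse takes a representation to its $\sigma$-isotypic subspace.

## 3. Regular elements and regular characters

### 3.1. Regular elements

The facts we need about centralizers are collected in the next theorem.

**Theorem 3.1.1.** *Let $x\in\mathfrak g$ be such that $x_1$ lies in a regular orbit $\Omega$. Put $C=C_G(x)$ and $\mathfrak c=C_{\mathfrak g}(x)$, and let $j\ge1$.*

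1. *The module $\mathfrak c$ is a direct summand of $\mathfrak g$ of rank $n$. For $y\in\mathfrak g$, we have $[x,y]\in\pi^j\mathfrak g$ if and only if $y\in\mathfrak c+\pi^j\mathfrak g$.*
2. *The group $C$ is abelian.*
3. *Reduction maps $C$ onto $C_{G_j}(x_j)$, and $|G_j:C_{G_j}(x_j)|=|\Omega|\,q^{2\alpha(j-1)}$.*

#### 3.1.1. Centralizers over a field

In the next two lemmas, $F$ is any field of characteristic different from $2$. The group $\mathbf G$ and Lie algebra $\mathbf g$ are attached to any non-degenerate symmetric or alternating form on $V=F^N$.

**Lemma 3.1.2.** *Every $x\in\mathbf g(F)$ satisfies $\dim C_{\mathbf g(F)}(x)\ge n$, and equality is attained if $F$ is algebraically closed. Whenever equality holds, $C_{\mathbf g(F)}(x)$ is abelian.*

*Proof.* We may assume that $F$ is algebraically closed. Then $V$ is an orthogonal sum of $n$ hyperbolic planes and at most one line, so some diagonal element of $\mathbf g(F)$ has $N$ distinct eigenvalues. The elements with $N$ distinct eigenvalues thus form a dense open subset $U$ of $\mathbf g(F)$.

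For $z\in U$, the matrices commuting with $z$ are the polynomials $f(z)$ with $\deg f<N$, and $f(z)^*=f(-z)$. Hence $C_{\mathbf g(F)}(z)$ is abelian, with basis $z,z^3,\dots,z^{2n-1}$. The minors of $\operatorname{ad}z$ of size $d-n+1$ vanish on $U$, and therefore everywhere. This proves the first assertion.

Suppose that $\operatorname{ad}x$ has rank $d-n$. On a neighbourhood of $x$, Cramer's rule gives a basis of $\ker(\operatorname{ad}z)$ whose entries are regular functions of $z$. The brackets of these basis vectors vanish for $z\in U$, and therefore at $x$. ∎

By §2.2, it follows that $x\in\mathfrak g_1$ is regular if and only if $\dim_kC_{\mathfrak g_1}(x)=n$.

**Lemma 3.1.3.** *Suppose that $x\in\mathbf g(F)$ and $\dim C_{\mathbf g(F)}(x)=n$. Every $g\in C_{\mathbf G(F)}(x)$ can be written as*
$$g=s\cdot\operatorname{cay}(y),\qquad s\in F[x]\cap\mathbf G(F),\quad y\in C_{\mathbf g(F)}(x).$$
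*Consequently, $C_{\mathbf G(F)}(x)$ is abelian.*

*Proof.* Write $V=V_0\oplus V_1$, where $V_0$ and $V_1$ are the kernel and image of $(1+g)^N$. Both summands are stable under $x$ and $g$. They are orthogonal, since $(1+g)^*=g^{-1}(1+g)$. On $V_1$ the map $g$ is a Cayley transform, so it has determinant $1$ there. Hence $1=\det g=(-1)^{\dim V_0}$, and $\dim V_0$ is even.

Apply Lemma 3.1.2 to $V_0$ and to $V_1$. The elements of $C_{\mathbf g(F)}(x)$ which preserve both summands form a space of dimension at least
$$\tfrac12\dim V_0+\big\lfloor\tfrac12\dim V_1\big\rfloor=n.$$
Thus *every* element of $C_{\mathbf g(F)}(x)$ preserves both summands.

Let $a:V_0\to V_1$ be a linear map commuting with $x$, extended by zero on $V_1$. Then $a-a^*$ belongs to $C_{\mathbf g(F)}(x)$ and agrees with $a$ on $V_0$, which forces $a=0$. It follows that the minimal polynomials of $x$ on $V_0$ and $V_1$ are coprime. Indeed, a common irreducible factor $f$ would give a non-zero module map $V_0\twoheadrightarrow F[t]/(f)\hookrightarrow V_1$.

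By the Chinese remainder theorem, the map $s$ which equals $-1$ on $V_0$ and $1$ on $V_1$ is a polynomial in $x$. It lies in $\mathbf G(F)$ because $\dim V_0$ is even. The matrix $s^{-1}g$ commutes with $x$ and does not have the eigenvalue $-1$, so it equals $\operatorname{cay}(y)$ for some $y\in C_{\mathbf g(F)}(x)$.

Finally, $x$ and all such elements $y$ commute with one another by Lemma 3.1.2. Hence so do all the products $s\cdot\operatorname{cay}(y)$. ∎

#### 3.1.2. Centralizers over $\mathfrak o$

*Proof of Theorem 3.1.1.* (1) The map $\operatorname{ad}x:\mathfrak g\to\mathfrak g$ has rank $d-n$ modulo $\pi$. By Lemma 3.1.2, its rank over $K$ is at most $d-n$. Its Smith normal form therefore has $d-n$ ones and $n$ zeros on the diagonal, which gives the assertion.

(2) By (1), the centralizer of $x$ in $\mathbf g(K)$ has dimension $n$. Apply Lemma 3.1.3 with $F=K$.

(3) Let $g\in C_{G_j}(x_j)$. Lemma 3.1.3, with $F=k$, provides $s\in k[x_1]\cap G_1$ such that $1+s^{-1}g_1$ is invertible. Lift $s$ to some $a\in\mathfrak o[x]$. Since $a^*\in\mathfrak o[x]$ as well, the element $\tilde a$ of (2.1) lies in $C$.

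The matrix $1+\tilde a_j^{-1}g$ is invertible, so $\tilde a_j^{-1}g$ is the Cayley transform of an element of $C_{\mathfrak g_j}(x_j)$. By (1), this element lifts to some $y\in\mathfrak c$. The matrix $2-y$ is invertible, being so modulo $\pi$, and $\tilde a\operatorname{cay}(y)\in C$ is a lift of $g$.

In particular, $C_{G_j}(x_j)$ maps onto $C_{G_1}(x_1)$. By (1), the kernel is $\operatorname{cay}(\pi\mathfrak c_j)$, which has order $q^{n(j-1)}$. The index formula follows from $|G_j|=|G_1|\,q^{d(j-1)}$. ∎

### 3.2. Regular characters

Fix $r\ge2$ and a regular orbit $\Omega$, viewed as an orbit of characters of $G_r^{r-1}$. Put $m=\lfloor r/2\rfloor$.

**Theorem 3.2.1.** *Let $\rho$ be an irreducible representation of $G_r$ above $\Omega$. There is an $x\in\mathfrak g$ with $x_1\in\Omega$ such that $\rho$ is induced from a representation $W$ of*
$$H=\{g\in G_r: g_m\in C_{G_m}(x_m)\}.$$
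*Moreover, $W$ is irreducible under $G_r^m$ and has dimension $q^{\alpha(r-2m)}$.*

#### 3.2.1. An averaging lemma

**Lemma 3.2.2.** *Let $S$ be a finite abelian group of odd order, with a non-degenerate alternating bicharacter $\beta:S\times S\to\mathbb C^\times$. Let $W$ be a finite-dimensional complex vector space, and let $T:S\to\mathrm{GL}(W)$ satisfy*
$$T(y)T(z)=\beta(y,z)\,T(y+z).$$
*Suppose that an abelian group $C$ acts on $S$ by automorphisms and on $W$ linearly, with $c\,T(y)\,c^{-1}=T(c\cdot y)$. If $W$ is irreducible under $T(S)$ and $C$ together, then the operators $T(y)$ form a basis of $\operatorname{End}(W)$.*

*Proof.* We have $T(0)=1$ and $T(z)T(y)T(z)^{-1}=\beta(z,y)^2\,T(y)$. Since $|S|$ is odd and $\beta$ is non-degenerate, this forces $\operatorname{Tr}T(y)=0$ for $y\neq0$. Hence
$$\operatorname{Tr}\big(T(y)T(z)^{-1}\big)=\delta_{y,z}\dim W. \tag{3.1}$$
In particular, the $T(y)$ are linearly independent. Their span $\mathcal A$ is an algebra.

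For $c\in C$, consider
$$E=\sum_{y\in S}T(y)\,c\,T(y)^{-1}.$$
Conjugation by $T(z)$ permutes the summands. So does conjugation by an element of $C$, because $C$ is abelian. By Schur's lemma, $E$ is a scalar $\lambda$, and therefore
$$\lambda\,c^{-1}=\sum_{y\in S}T(y)\,T(c\cdot y)^{-1}\in\mathcal A.$$
By (3.1), the sum on the right has trace $\dim W\cdot\#\{y\in S: c\cdot y=y\}$. This is positive, since $c$ fixes $0$. Thus $\lambda\ne0$, and $c^{-1}$ acts as an element of $\mathcal A$.

As $c$ was arbitrary, $W$ is irreducible under $\mathcal A$. Burnside's theorem gives $\mathcal A=\operatorname{End}(W)$. ∎

#### 3.2.2. Restriction to $G_r^m$

*Proof of Theorem 3.2.1.* Put $\mathfrak n=\pi^m\mathfrak g_r$ and $\mathfrak z=\pi^{r-m}\mathfrak g_r\subseteq\mathfrak n$. Since $3m\ge r$, we have $[\mathfrak n,\mathfrak n]\subseteq\mathfrak z$, and any product of three elements of $\mathfrak n$ vanishes. So $\operatorname{cay}(y)=1+y+\frac12y^2$ on $\mathfrak n$, and multiplying out gives
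$$\operatorname{cay}(y)\operatorname{cay}(z)=\operatorname{cay}(y+z)\big(1+\tfrac12[y,z]\big)\qquad(y,z\in\mathfrak n). \tag{3.2}$$
On $\mathfrak z$, the Cayley map is the group isomorphism $z\mapsto1+z$ onto $G_r^{r-m}$.

*Step 1: Clifford reduction.* Choose $x\in\mathfrak g$ such that the eigenspace
$$W=\{v:\ \rho(1+z)v=\varphi_x(z)v\ \text{ for all }z\in\mathfrak z\}$$
is non-zero. As $G_r^{r-m}\supseteq G_r^{r-1}$, we have $x_1\in\Omega$. The character $\varphi_x|_{\mathfrak z}$ determines $x_m$ and is determined by it, so its stabilizer is $H$. By Clifford's correspondence, $W$ is irreducible under $H$ and induces $\rho$.

Let $C$ and $\mathfrak c$ be as in Theorem 3.1.1. Part (3) of that theorem shows that $H$ is generated by $G^m_r$ and the image of $C$. For $y,z\in\mathfrak n$, set
$$T(y)=\varphi_x(y)^{-1}\rho(\operatorname{cay}y)|_W,\qquad \beta(y,z)=\varphi_x\big(\tfrac12[y,z]\big).$$
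Then $W$ is irreducible under $T(\mathfrak n)$ and $C$ together, and $T$ is trivial on $\mathfrak z$. By (3.2) and the $C$-invariance of $\varphi_x$,
$$T(y)T(z)=\beta(y,z)\,T(y+z),\qquad c\,T(y)\,c^{-1}=T(cyc^{-1})\quad(c\in C). \tag{3.3}$$

*Step 2: Normalizing $x$.* Since $\operatorname{Tr}(x[y,z])=\operatorname{Tr}([x,y]z)$, the radical of $\beta$ is $\mathfrak r=\{y\in\mathfrak n:[x,y]\in\mathfrak z\}$. By Theorem 3.1.1(1),
$$\mathfrak r=\pi^m\mathfrak c_r+\mathfrak z,\qquad|\mathfrak n:\mathfrak r|=q^{2\alpha(r-2m)}. \tag{3.4}$$
For $y\in\mathfrak r$, the operator $T(y)$ commutes with $T(\mathfrak n)$ by (3.3). It also commutes with $C$, because $T$ is trivial on $\mathfrak z$ and $\operatorname{cay}(\pi^m\mathfrak c)$ lies in the abelian group $C$. By Schur's lemma, $T(y)$ is a scalar.

Thus $T|_{\mathfrak r}$ is a character of $\mathfrak r$ which is trivial on $\mathfrak z$. Extend it to $\mathfrak g_r$; the extension has the form $\varphi_{x'}$ with $x'\in\pi^m\mathfrak g$. Now replace $x$ by $x+x'$. This leaves $W$, $H$, $\beta$ and $\mathfrak r$ unchanged, since they depend only on $x_m$, and it divides $T$ by $\varphi_{x'}$. Step 1 applies equally to the new $x$ and its centralizer $C$. We may therefore assume that $T$ is trivial on $\mathfrak r$.

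*Step 3: Averaging.* By (3.3), the map $T$ now factors through $S=\mathfrak n/\mathfrak r$. The group $C$ is abelian by Theorem 3.1.1(2), so all the hypotheses of Lemma 3.2.2 hold. Hence $G_r^m$ acts irreducibly on $W$, and $(\dim W)^2=|S|=q^{2\alpha(r-2m)}$ by (3.4). ∎

#### 3.2.3. Degrees and enumeration

*Proof of Theorem 1.* Take $r=\ell+1$. Since $\Omega\ne\{0\}$, the characters in question are exactly the irreducible characters of $G_r$ above $\Omega$. By Theorems 3.2.1 and 3.1.1(3), each of them has degree
$$D=|G_r:H|\cdot\dim W=|\Omega|\,q^{2\alpha(m-1)}\,q^{\alpha(r-2m)}=|\Omega|\,q^{(\ell-1)\alpha}.$$
This proves (2).

Induce the sum of the $|\Omega|$ characters in $\Omega$ from $G_r^{\ell}$ to $G_r$. By Frobenius reciprocity, the result contains each irreducible character above $\Omega$ exactly $D$ times, and contains no others. If there are $M$ such characters, comparing degrees gives
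$$MD^2=|\Omega|\,|G_\ell|=|\Omega|\,|G_1|\,q^{(\ell-1)d}.$$
Since $d-2\alpha=n$, we obtain $M=\dfrac{|G_1|}{|\Omega|}\,q^{(\ell-1)n}$. This proves (1). ∎

The construction of the regular characters given in [10, §3.2] follows as well.

**Corollary 3.2.3.** *Every $\sigma\in\operatorname{Irr}(G_r^m)$ above $\Omega$ extends to its inertia group $H$, and $H/G^m_r\cong C_{G_m}(x_m)$ for some $x\in\mathfrak g$ with $x_1\in\Omega$. The irreducible characters of $G_r$ above $\sigma$ are induced from these extensions, and are in bijection with the dual of $C_{G_m}(x_m)$. The characters $\sigma$ above $\Omega$ form $q^{n(r-m-1)}$ orbits under $G_r$.*

*Proof.* Apply Theorem 3.2.1 to an irreducible representation above $\sigma$. After conjugating, we may assume that $W$ restricts to $\sigma$. The inertia group of $\sigma$ contains $H$ and fixes $\varphi_x|_{\mathfrak z}$, so it equals $H$.

The quotient $H/G_r^m\cong C_{G_m}(x_m)$ is abelian, by Theorem 3.1.1. Gallagher's theorem [5, Corollary 6.17] says that the irreducible representations of $H$ above $\sigma$ are the twists of the extension $W$ by the irreducible characters of this quotient, and that these twists are distinct. Clifford's correspondence then gives the second assertion.

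Each orbit of characters $\sigma$ thus accounts for $|G_1|\,|\Omega|^{-1}q^{n(m-1)}$ of the $M$ characters counted above. Dividing gives the last assertion. ∎
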